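# Occupation numbers in a quantum canonical ensemble: two-sided bounds of arbitrary order

Claude

*Autonomous unpublished manuscript*

## Abstract

Magnus and Brosens enclosed the canonical occupation numbers of free fermions between two Fermi–Dirac functions and left the corresponding problem for bosons open. We show that their bounds form the first rung of a ladder that exists to all orders for both statistics. The $m$-th rung is an explicit function of $2m$ consecutive partition functions, and its error has a known sign and an exact product form. For bosons the rungs are alternately upper and lower bounds, and the relative error for the $k$-th excited state is at most $1/\binom{k}{m}$, which is sharp. For fermions they are the partial sums of a convergent series of positive terms. Restarting the fermion recurrence from a rung encloses every occupation number with relative error at most $2^{-m}$, for any spectrum, temperature and particle number. This takes $4m+6$ neighbouring chemical potentials, a number that is optimal up to a constant factor.

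## 1. Introduction

In Ref. [1], Magnus and Brosens applied particle-number projection to the occupation numbers $g_{k,N}$ of $N$ non-interacting bosons ($\xi=+1$) or fermions ($\xi=-1$). We adopt their setting. The single-particle energies $\epsilon_0\le\epsilon_1\le\cdots$ are listed with multiplicity, and the Boltzmann factors $x_k=e^{-\beta\epsilon_k}$ have a finite sum. The partition functions are generated by

$$
G(z)=\prod_k(1-\xi x_kz)^{-\xi}=\sum_{N\ge0}Z_Nz^N. \tag{1}
$$

The canonical chemical potential $\mu_N$ and the Bose or Fermi function are defined by

$$
e^{\beta\mu_N}=\frac{Z_N}{Z_{N+1}},\qquad f_k(\mu)=\frac1{e^{\beta(\epsilon_k-\mu)}-\xi}. \tag{2}
$$

We take the spectrum to be infinite. A finite one is the limit in which all further $x_k$ tend to zero, and our non-strict inequalities survive this limit as long as their denominators remain nonzero.

The starting point of [1] is Schmidt's recurrence [2,3],

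$$
g_{k,N}=w_{N-1}(1+\xi g_{k,N-1}),\qquad w_n=e^{-\beta(\epsilon_k-\mu_n)}. \tag{3}
$$

Assuming that $g_{k,N}$ increases with $N$, Magnus and Brosens deduced the ladder relation

$$
f_k(\mu_{N-1})\le g_{k,N}\le f_k(\mu_N)\qquad\text{(fermions)}. \tag{4}
$$

For bosons they found only the upper bound $g_{k,N}\le f_k(\mu_{N-1})$. They used (4) to detect the onset of numerical instability in (3), and continued beyond it with a grand-canonical approximation for which no error bound was given.

Related work goes in two directions. One concerns exact formulas [4] and stable exact recursions [5,6,7]. In particular, Shen et al. [6] run (3) upwards from the empty system for high levels and downwards from the filled system for low levels. The other concerns expansions about the grand canonical ensemble (GCE), developed for the fermionic case in sampling theory [8,9,10]. These are asymptotic in the number variance $\sigma^2$, with remainders such as $O(\sigma^{-4})$ whose sign and constant are not specified. To our knowledge, neither direction has produced two-sided bounds of arbitrary order, or determined how many neighbouring particle numbers are needed to fix $g_{k,N}$. Both questions are addressed here, the second for fermions.

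Some of our tools are classical. The rungs are Shanks transforms [11] of the sum obtained by iterating (3). Padé tables of totally positive series such as (1) were studied by Arms and Edrei [12], and our determinant identities are of Hirota's bilinear type [13]. The new ingredient is a representation of the error through positive weights that obey a sum rule over the levels. All our error bounds rest on it.

Section 2 constructs the ladder for both statistics. Sections 3 and 4 bound its error for bosons and fermions. Section 5 gives the uniform $2^{-m}$ enclosure, and Section 6 applies the results to the two-dimensional electron gas.

## 2. Occupation numbers and neighbouring chemical potentials

For a power series $F(z)=\sum_nF_nz^n$, with $F_n=0$ for $n<0$, let

$$
D_j^n[F]=\det\,(F_{n+r-s})_{r,s=1}^{j},\qquad D_0^n[F]=1. \tag{5}
$$

Superscripts on such symbols are labels. Fix a level $k$, write $x=x_k$, and abbreviate

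$$
D_j^n=D_j^n[G],\qquad A_j^n=D_j^n\!\left[\frac{G}{1-\xi xz}\right],\qquad B_j^n=D_j^n[(1-\xi xz)G]. \tag{6}
$$

For bosons, $A$ belongs to the spectrum with level $k$ duplicated and $B$ to the spectrum with level $k$ deleted. For fermions the roles are reversed.

By the Jacobi–Trudi identities [14, Sec. I.3], $D_j^n$ is the Schur function in $x_0,x_1,\dots$ of a rectangular diagram with $jn$ boxes. It is therefore a nonempty sum of monomials of degree $jn$. In particular, all three determinants in (6) are positive for $n\ge0$.

Since $\partial G/\partial x=zG/(1-\xi xz)$, we have

$$
g_{k,N}=\frac{xA_1^{N-1}}{Z_N},\qquad h_{k,N}:=1+\xi g_{k,N}=\frac{A_1^N}{Z_N}. \tag{7}
$$

Introduce the ratios $Q_j^n=D_j^{n+1}/D_j^n$ and $R_j^n=D_j^n/D_{j-1}^n$. We write $Q[A]$, $R[B]$, etc. when they are formed with $A$ or $B$. Appendix A proves, for $j\ge1$ and $n\ge0$,

$$
\tau_j^n:=\frac{xA_{j+1}^nB_{j-1}^{n+1}}{D_j^nD_j^{n+1}}=x\frac{\partial\ln Q_j^n}{\partial x},\qquad 1-\xi\tau_j^n=\frac{A_j^nB_j^{n+1}}{D_j^nD_j^{n+1}}, \tag{8}
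$$

$$
\gamma_j^n:=\frac{xA_j^{n-1}B_{j-1}^{n+1}}{D_j^nD_{j-1}^n}=x\frac{\partial\ln R_j^n}{\partial x},\qquad 1+\xi\gamma_j^n=\frac{A_j^nB_{j-1}^n}{D_j^nD_{j-1}^n}. \tag{9}
$$

We attach the level index when several levels are compared. Euler's relation for homogeneous functions gives the sum rules

$$
\sum_k\tau_{j,k}^n=j,\qquad \sum_k\gamma_{j,k}^n=n. \tag{10}
$$

For $j=1$ these quantities are familiar: $\gamma_1^n=g_{k,n}$ and $\tau_1^n=g_{k,n+1}-g_{k,n}$. Thus $\tau_1^n>0$ is the monotonicity assumed in [1], which Sütő proved for bosons [15].

Equations (8) and (9) show that $\tau>0$ and $\gamma\ge0$, that $\tau<1$ for bosons, and that $\gamma<1$ for fermions. As this holds for every spectrum, we obtain the following property, whose first part is a case of a theorem of Khare and Tao [16].

> **(M)** $Q_j^n$ and $R_j^n$ are non-decreasing in each Boltzmann factor. For fermions, $R_j^n/x_l$ is non-increasing in $x_l$.

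To compare levels with $x_l\le x_k$, we apply (M) as follows. Duplicating $l$ instead of $k$ lowers one factor from $x_k$ to $x_l$. Deleting $l$ instead of $k$ raises one factor from $x_l$ to $x_k$.

We now define the rungs:

$$
\Phi_m^n=\sum_{j=1}^m(-\xi x)^{j-1}\frac{D_j^nD_j^{n+1}}{B_{j-1}^{n+1}B_j^{n+1}}, \tag{11}
$$

$$
g_{k,N}^{(m)}=\frac{x\,\Phi_m^{N-1}}{Z_N},\qquad h_{k,N}^{(m)}=\frac{\Phi_m^N}{Z_N}. \tag{12}
$$

Apart from $x$, the function $\Phi_m^n$ involves only $Z_{n-m+1},\dots,Z_{n+m}$, and it is homogeneous of degree one in them. Each rung therefore depends only on the energy of the level and on $2m-1$ consecutive chemical potentials.

Put $E_j=x^jA_{j+1}^n/B_j^{n+1}$, so that $E_0=A_1^n$. Equation (8) gives

$$
E_{j-1}+\xi E_j=x^{j-1}\frac{D_j^nD_j^{n+1}}{B_{j-1}^{n+1}B_j^{n+1}},\qquad \frac{E_j}{E_{j-1}}=\frac{\tau_j^n}{1-\xi\tau_j^n}.
$$

The sum (11) thus telescopes to $E_0-(-\xi)^mE_m$. Together with (7), this yields the central result: for all $k\ge0$ and $N,m\ge1$,

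$$
\boxed{\;g_{k,N}-g_{k,N}^{(m)}=(-\xi)^m\,\delta_m^{N-1}\,g_{k,N},\qquad h_{k,N}-h_{k,N}^{(m)}=(-\xi)^m\,\delta_m^{N}\,h_{k,N},\;} \tag{13}
$$

where the relative error is the positive product

$$
\delta_m^n=\prod_{j=1}^m\rho_j^n,\qquad \rho_j^n=\frac{\tau_j^n}{1-\xi\tau_j^n}=\frac{x\,R_{j+1}^n[A]}{R_j^{n+1}[B]}. \tag{14}
$$

The first rung is $g_{k,N}^{(1)}=f_k(\mu_{N-1})$ and $h_{k,N}^{(1)}=1+\xi f_k(\mu_N)$. Hence the case $m=1$ of (13) contains both (4) and the boson bound of [1]. With $\theta_n=1-w_{n-1}/w_n$ and $w_{-1}=0$, the second rung reads

$$
g_{k,N}^{(2)}=f_k(\mu_{N-1})\left[1-\frac{\xi\,w_{N-1}\theta_{N-1}\theta_N}{(1-\xi w_{N-1})^2-(1-\theta_N)(1-\xi w_{N-2})(1-\xi w_N)}\right]. \tag{15}
$$

## 3. Boson ladder

A literal analogue of (4) cannot hold for bosons. If the ground state is non-degenerate, then $f_0(\mu_n)\to\infty$ as $\beta\to\infty$ for every $n\ge0$, whereas $g_{0,N}\le N$. The missing lower bound appears at second order. Indeed, (13) gives

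$$
g_{k,N}^{(2i)}<g_{k,N}<g_{k,N}^{(2i-1)},\qquad i=1,2,\dots \tag{16}
$$

for every level, temperature and particle number.

To bound the error, apply (M) to the last expression in (14). As $k$ increases, the numerator cannot increase and the denominator cannot decrease. Hence $\rho_{j,k}^n$ and $\tau_{j,k}^n=\rho_{j,k}^n/(1+\rho_{j,k}^n)$ are non-increasing in $k$. The sum rule (10) then gives $\tau_{j,k}^n\le j/(k+1)$, so that $\rho_{j,k}^n\le j/(k+1-j)$ for $j\le k$. Therefore

$$
\delta_{m,k}^n\le\binom km^{-1}\qquad(m\le k). \tag{17}
$$

The bounds (16) are nested at least up to order $(k+1)/2$, since $\rho_j^n\le1$ in that range.

Inequality (17) is sharp. If the lowest $k+1$ levels are degenerate and the others are sent to infinity, symmetry forces $\tau_j^n=j/(k+1)$, and equality holds.

As an example, consider the three-dimensional oscillator treated in [1]. States of equal energy share the same error, so the shell of energy $q\hbar\omega$ may be assigned the index $k=\binom{q+3}{3}-1$. For all shells $q\ge4$, the sixth rung has relative error at most $1/\binom{34}{6}<10^{-6}$. This holds for every $N$ and on both sides of the condensation.

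Outside the condensed phase, there is also a bound that covers the lowest levels. Define $\nu<\epsilon_m$ by $\sum_{l\ge m}f_l(\nu)=n+1$, and suppose that $\nu<\epsilon_0$. Appendix B shows that, for all $k$ and for $m<K$,

$$
\delta_{m,k}^n\le\binom{K-1}{m}^{-1},\qquad K=\frac{\sum_lf_l(\nu)\,[1+f_l(\nu)]}{f_0(\nu)\,[1+f_0(\nu)]}. \tag{18}
$$

Binomial coefficients with a real upper entry have their usual polynomial meaning. As long as $f_0(\nu)$ stays bounded, $K$ is at least of order $N$, and the relative error is $O(N^{-m})$ for all levels at once.

## 4. Fermion ladder

For fermions every term of (11) is positive, and (13) gives the nested ladder

$$
f_k(\mu_{N-1})=g_{k,N}^{(1)}<g_{k,N}^{(2)}<\cdots<g_{k,N}<\cdots<1-h_{k,N}^{(2)}<1-h_{k,N}^{(1)}=f_k(\mu_N). \tag{19}
$$

We give three bounds on its error.

First, if the level has degeneracy $d$, the sum rule gives $\tau_j^n\le j/d$. Consequently

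$$
\delta_m^n\le\binom{m+d}{m}^{-1}\le\frac1{m+1}. \tag{20}
$$

Both sides of (19) therefore always converge to $g_{k,N}$. The alternating sum generated by (3) has been replaced by a series of positive terms whose leading term is the Fermi function. The first inequality in (20) is an equality for a spectrum consisting of a single shell, with $n<d$.

Second, take $x_l\le x_k$ and use both parts of (M). Passing from $k$ to $l$ multiplies $R_{j+1}^n[A]$ by a factor in $[1,x_k/x_l]$, and divides $R_j^{n+1}[B]$ by a factor in the same interval. By (14),

$$
\frac{x_l}{x_k}\le\frac{\rho_{j,l}^n}{\rho_{j,k}^n}\le\frac{x_k}{x_l}.
$$

Thus $\rho_{j,l}^n\ge e^{-\beta|\epsilon_k-\epsilon_l|}\rho_{j,k}^n$ for any two levels. Summing over $l$, and using $\rho<\tau$ and (10), we obtain

$$
\rho_{j,k}^n\le\frac j{W_k},\qquad \delta_{m,k}^n\le\frac{m!}{W_k^m},\qquad W_k=\sum_le^{-\beta|\epsilon_k-\epsilon_l|}. \tag{21}
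$$

Here $W_k$ counts the levels within thermal reach of $\epsilon_k$. This bound does not depend on the particle number. For a single shell $W_k=d$, so (21) is asymptotically sharp as $d\to\infty$.

Third, there is a bound that does not depend on the level. For $n\ge1$, let $\bar\mu_n$ be the GCE chemical potential, defined by $\sum_lf_l(\bar\mu_n)=n$. Let $\Lambda_n$ be the mean number of particles outside the $n$ lowest levels in that ensemble. Appendix B proves

$$
\delta_{m,k}^n\le\binom{\Lambda_n}{m}^{-1}\quad(m\le\Lambda_n),\qquad \Lambda_n=\sum_{l\ge n}f_l(\bar\mu_n). \tag{22}
$$

Since also $\Lambda_n=\sum_{l<n}[1-f_l(\bar\mu_n)]$, the GCE number variance obeys $\sigma_n^2=\sum_lf_l(1-f_l)\le2\Lambda_n$. The $m$-th rung is thus accurate to order $\sigma^{-2m}$, with an explicit constant and a known sign.

## 5. Fermions at arbitrary temperature: restarted recurrence

At low temperature $W_k$ and $\Lambda_n$ may both be small, and the ladder may converge slowly. In that regime, however, the recurrence (3) contracts quickly when it is run in the direction used in [6]. We combine the two effects. For $r=m+2$ and $r=m+3$, proceed as follows.

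- If $\epsilon_k\ge\mu_{N-1}$, start from $g_{k,N-r}^{(m)}$ and apply (3) $r$ times. If $N\le r$, start from the exact value $g_{k,0}=0$ instead.
- If $\epsilon_k\le\mu_N$, start from $h_{k,N+r}^{(m)}$ and apply the inverse step $h_{k,n-1}=(1-h_{k,n})/w_{n-1}$ $r$ times. For a finite spectrum of $M\le N+r$ levels, start from $h_{k,M}=0$ instead.

We claim that the two values of $r$ give results on opposite sides of $g_{k,N}$ in the first case, and of $1-g_{k,N}$ in the second. Moreover, each result satisfies

$$
\boxed{\;\text{relative error}\;\le\;\prod_{j=1}^m\frac{\min(W_k,j)}{W_k+j}\;\le\;2^{-m}.\;} \tag{23}
$$

By (19), $g_{k,N}<\frac12$ if $\epsilon_k>\mu_N$, and $g_{k,N}>\frac12$ if $\epsilon_k<\mu_{N-1}$. Between these energies both procedures apply. Hence both $g_{k,N}$ and $1-g_{k,N}$ are enclosed with relative error at most $2^{-m}$. The only data used are $\beta$, $\epsilon_k$ and $\mu_{N-2m-3},\dots,\mu_{N+2m+2}$.

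To prove the claim, put $o_n=g_{k,n}/(1-g_{k,n})$. By (19), $w_{n-1}<o_n<w_n$, so $\mu_n$ increases with $n$. An upward step from $n$ multiplies the relative error of $g$ by $-o_n$. A downward step from $n$ multiplies that of $h$ by $-1/o_n$. Unless the start is exact, the final relative errors are therefore

$$
(-1)^r\,\delta_m^{N-r-1}\prod_{i=1}^ro_{N-i}\qquad\text{and}\qquad(-1)^r\,\delta_m^{N+r}\prod_{i=1}^r\frac1{o_{N+i}}. \tag{24}
$$

This establishes the statement about signs.

Next, let $\mathcal N(\mu)=\sum_lf_l(\mu)$. We need two inequalities:

$$
n\le\mathcal N(\mu_n)\le n+1,\qquad |\mathcal N(\mu)-\mathcal N(\epsilon_k)|\le\left(e^{\beta|\mu-\epsilon_k|}-1\right)W_k. \tag{25}
$$

The first is a form of Darroch's rule [17], and follows by summing (4) over the levels. For the second, put $s=e^{\beta(\mu-\epsilon_k)}$ and $v=x_l/x_k$, and sum the estimate

$$
\left|\frac{sv}{1+sv}-\frac v{1+v}\right|\le\left[\max(s,s^{-1})-1\right]\frac v{(1+v)^2}\le\left[\max(s,s^{-1})-1\right]\min(v,v^{-1}).
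$$

Suppose that $\epsilon_k\ge\mu_{N-1}$. Then $w_{N-i}\le1$ for $i\ge1$. Also $\mathcal N(\epsilon_k)\ge N-1$ and $\mathcal N(\mu_{N-i})\le N-i+1$. By (25), $i-2\le(1/w_{N-i}-1)W_k$, whence

$$
o_{N-i}<w_{N-i}\le\frac{W_k}{W_k+i-2}\qquad(i\ge2).
$$

Suppose instead that $\epsilon_k\le\mu_N$. Then $w_{N+i-1}\ge1$, $\mathcal N(\epsilon_k)\le N+1$ and $\mathcal N(\mu_{N+i-1})\ge N+i-1$. These give the same bound for $1/o_{N+i}<1/w_{N+i-1}$.

In both cases every factor of the product over $i$ in (24) is at most one, and the factors $i=3,\dots,m+2$ contribute at most $\prod_{j=1}^mW_k/(W_k+j)$. By (14) and (21), $\delta_m\le\prod_{j=1}^m\min(1,j/W_k)$. Multiplying the two estimates proves (23).

Thus $O(\ln(1/\varepsilon))$ neighbouring chemical potentials determine any fermion occupation number to relative accuracy $\varepsilon$. Appendix C shows that, in the worst case, no method can do with a smaller order.

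For the evaluation of a rung, put $P_j^n=B_j^n/D_j^n$. Equation (B.1) below gives

$$
P_0^n=1,\qquad P_j^n=P_{j-1}^n+x\,\frac{Q_{j-1}^n}{Q_j^{n-1}}\,P_{j-1}^{n+1}. \tag{26}
$$

Once the level-independent table $D_j^n$ is known, (26) and (11) take $O(m^2)$ operations per level, regardless of $N$, and contain no subtraction. If the table entries, $x$ and the arithmetic operations carry relative errors at most $\eta\ll1/m$, induction on $j$ bounds the relative rounding error of a rung by $O(m\eta)$. The subsequent recurrence steps do not amplify it, since their factors in (24) are at most one.

The table follows from the partition functions through $D_{j+1}^nD_{j-1}^n=(D_j^n)^2-D_j^{n+1}D_j^{n-1}$. This step cancels digits and may need extended precision, but it is done once for all levels. Alternatively, Schur functions can be computed from the spectrum without subtraction [18].

## 6. Two-dimensional electron gas

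Consider first the linearized spectrum $\epsilon_k=k\Delta$ of [1,3], with $\Delta=2\pi\hbar^2/(m_eL_xL_y)$. Here $W_k\ge(1-e^{-\beta\Delta})^{-1}>1/(\beta\Delta)$, and (21) gives

$$
\delta_{m,k}^n\le m!\,(\beta\Delta)^m \tag{27}
$$

for all levels and particle numbers. The value $\beta\Delta=1/540$ puts the zero of $\mu_N$ near $540\ln2\approx374$. It thus corresponds to the room-temperature sample of [1], for which the direct recursion failed beyond $N\approx520$. By (27), the relative error is below $4\times10^{-8}$ at the third rung and below $3\times10^{-14}$ at the sixth, for every $N$.

For the quadratic spectrum, let the sides of the sample grow at fixed density and temperature. The GCE sums become integrals, and $\sigma_N^2\sim(1-e^{-N\beta\Delta})/(\beta\Delta)$ is proportional to the area. By (22), the $m$-th rung has relative error $O((L_xL_y)^{-m})$ uniformly in the level. For a small sample at very low temperature, the enclosure (23) still applies.

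## 7. Concluding remarks

The ladder relation of [1] is the first member of the hierarchy (13), which holds for both statistics. For bosons it supplies the missing lower bounds, with the sharp estimate (17). For fermions it converges monotonically, and the restarted recurrence gives a guaranteed error at every temperature, from a number of chemical potentials of optimal order.

Two limitations remain. First, the bounds take the neighbouring partition functions as input, for instance from the positive recursions of [5,6]. We have not lowered the cost of that step. Second, for the lowest levels of a condensed Bose gas the inequalities (16) hold but need not be tight, and we claim no convergence there. The condensate is better bounded through $g_{0,N}=N-\sum_{k\ge1}g_{k,N}$.

## Appendix A. Determinant identities

For any power series $a$, put $c=(1+yz)a$, $c'=(1+y'z)a$ and $d=(1+yz)(1+y'z)a$. For $j\ge1$ we show that

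$$
D_j^{n+1}[d]\,D_j^n[a]-D_j^{n+1}[c]\,D_j^n[c']=y'\,D_{j+1}^n[a]\,D_{j-1}^{n+1}[d], \tag{A.1}
$$

$$
D_j^n[c']\,D_{j-1}^n[c]-D_j^n[a]\,D_{j-1}^n[d]=y'\,D_j^{n-1}[a]\,D_{j-1}^{n+1}[d]. \tag{A.2}
$$

Start from the matrix $(a_{n+r-s})_{r,s=0}^j$. Add $y$ times the original row $r-1$ to row $r$, for $r=1,\dots,j$. Call the resulting columns $\mathbf u_0,\dots,\mathbf u_j$, and put $\mathbf v_s=\mathbf u_s+y'\mathbf u_{s+1}$. The matrix

$$
\mathsf M=(\mathbf v_0,\dots,\mathbf v_{j-2},\mathbf u_{j-1},\mathbf v_{j-1})
$$

has determinant $y'D_{j+1}^n[a]$. Undoing row and column operations identifies the following minors.

| | delete column $\mathbf u_{j-1}$ | delete column $\mathbf v_{j-1}$ |
|---|---|---|
| delete first row | $D_j^{n+1}[d]$ | $D_j^{n+1}[c]$ |
| delete last row | $D_j^n[c']$ | $D_j^n[a]$ |

Deleting both rows and both columns leaves $D_{j-1}^{n+1}[d]$. The Desnanot–Jacobi identity states that this last minor times $\det\mathsf M$ equals the $2\times2$ determinant of the table. This is (A.1).

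For $j=1$, (A.2) reads $c'_n-a_n=y'a_{n-1}$. For $j\ge2$, replace the last row of $\mathsf M$ by $(1,0,\dots,0)$. The determinant becomes $(-1)^jy'D_j^{n-1}[a]$. The upper entries of the table become $(-1)^{j-1}D_{j-1}^n[d]$ and $(-1)^{j-1}D_{j-1}^n[c]$, and the other minors are unchanged. The same identity now gives (A.2).

Choose $a=G/(1-\xi xz)$ and $y=y'=-\xi x$, so that $c=c'=G$. Then (A.1) and (A.2) are the expressions for $1-\xi\tau_j^n$ and $1+\xi\gamma_j^n$ in (8) and (9).

For the derivatives, subtract from each identity its version with $y$ and $y'$ interchanged:

$$
D_j^{n+1}[c']D_j^n[c]-D_j^{n+1}[c]D_j^n[c']=(y'-y)\,D_{j+1}^n[a]\,D_{j-1}^{n+1}[d],
$$

$$
D_j^n[c']D_{j-1}^n[c]-D_j^n[c]D_{j-1}^n[c']=(y'-y)\,D_j^{n-1}[a]\,D_{j-1}^{n+1}[d].
$$

Divide by $y'-y$ and let $y'\to y=-\xi x$. Since $\partial c'/\partial y'=za=\partial G/\partial x$ for both statistics, the chain rule gives the logarithmic derivatives in (8) and (9).

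## Appendix B. Error bounds in terms of grand-canonical quantities

Setting $y=0$ in (A.2) gives

$$
\frac{R_j^n[c']}{R_j^n[a]}=1+y'\,\frac{Q_{j-1}^n[c']}{Q_j^{n-1}[a]}, \tag{B.1}
$$

where $1/Q_j^{-1}$ is read as zero. Fix $j$ and $n$, and abbreviate $\rho_l=\rho_{j,l}^n$ and $\tau_l=\tau_{j,l}^n$. With $A$ and $B$ formed for level $l$, define

$$
u_l=\frac{Q_{j-1}^{n+1}[B]}{Q_j^n},\qquad u'_l=\frac{Q_j^n}{Q_{j+1}^{n-1}[A]},\qquad F_l(\zeta)=\frac{x_l\zeta}{1-\xi x_l\zeta}.
$$

By (B.1), $1-\xi x_lu_l=R_j^{n+1}[B]/R_j^{n+1}$ and $1-\xi x_lu'_l=R_{j+1}^n/R_{j+1}^n[A]$. Both are positive, and (14) becomes

$$
\rho_l=\frac{R_{j+1}^n}{R_j^{n+1}}\,\frac{x_l}{(1-\xi x_lu_l)(1-\xi x_lu'_l)}. \tag{B.2}
$$

The same two relations give

$$
F_l(u_l)=\frac{x_lD_j^nB_{j-1}^{n+2}}{D_{j-1}^{n+1}B_j^{n+1}},\qquad F_l(u'_l)=\frac{x_lD_j^{n+1}A_{j+1}^{n-1}}{D_{j+1}^nA_j^n}.
$$

Comparison with (8) and (9) yields

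$$
(1-\xi\tau_l)F_l(u_l)=\gamma_{j,l}^{n+1},\qquad(1-\xi\tau_l)F_l(u'_l)=\gamma_{j+1,l}^n. \tag{B.3}
$$

We also use an elementary rearrangement inequality. If $F_l\ge0$ is summable and non-increasing in $l$, and if numbers $t_l\in[0,1]$ sum to an integer $p$, then

$$
\sum_l(1-t_l)F_l\ge\sum_{l\ge p}F_l. \tag{B.4}
$$

**Bosons.** Let $j\le m$ and $\zeta=e^{\beta\nu}$. By (M), $u_l\ge u_0$ and $u'_l\ge u'_0$. Summing the first relation in (B.3), and using (10) and (B.4), gives

$$
n+1\ge\sum_l(1-\tau_l)F_l(u_0)\ge\sum_{l\ge m}F_l(u_0).
$$

Hence $u_0\le\zeta$. The second relation gives $u'_0\le\zeta$ in the same way.

The ratio $(1-x_0u)/(1-x_lu)$ is non-increasing in $u$, and $x_0\zeta<1$ by assumption. Using $\rho_l\le\rho_0$ and (B.2), we find

$$
\frac{\tau_l}{\tau_0}\ge\frac{\rho_l}{\rho_0}\ge\frac{x_l(1-x_0\zeta)^2}{x_0(1-x_l\zeta)^2}=\frac{f_l(\nu)[1+f_l(\nu)]}{f_0(\nu)[1+f_0(\nu)]}.
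$$

Summation over $l$ gives $\tau_0\le j/K$. Thus $\rho_k\le\rho_0\le j/(K-j)$, and the product over $j$ is (18).

**Fermions.** As $s\to\infty$, one has $D_j^{n+1}[(1+sz)G]\sim s^jD_j^n$. Sending the factor of the duplicated level to infinity in (M) therefore shows that

$$
Q_{j-1}^{n+1}[B]\le Q_{j-1}^n,\qquad R_j^{n+1}[B]\ge x_lR_j^n.
$$

Property (M) also gives $R_{j+1}^n[A]\le R_{j+1}^n$. With $\zeta=Q_{j-1}^n/Q_j^n$ and $\Theta=R_{j+1}^n/R_j^n$, it follows that

$$
u_l\le\zeta,\qquad\rho_l\le\Theta\qquad\text{for all }l.
$$

The prefactor in (B.2) equals $\Theta\zeta$, and $1/(1+x_lu'_l)=1-F_l(u'_l)$. By (B.2) and (B.3),

$$
\tau_l=(1+\tau_l)\rho_l\ge\Theta F_l(\zeta)\,(1+\tau_l-\gamma_{j+1,l}^n)\ge\Theta F_l(\zeta)\,(1-\gamma_{j+1,l}^n).
$$

Summing over $l$, with (10) and (B.4), we obtain

$$
j\ge\Theta\sum_{l\ge n}F_l(\zeta). \tag{B.5}
$$

Next, (B.3) gives $F_l(\zeta)\ge F_l(u_l)\ge\gamma_{j,l}^{n+1}-\tau_l$, so that $\sum_lF_l(\zeta)\ge n+1-j$. If $\zeta\ge e^{\beta\bar\mu_n}$, the sum in (B.5) is at least $\Lambda_n$. Otherwise the differences $f_l(\bar\mu_n)-F_l(\zeta)$ are all positive and add up to at most $j-1$. In either case the sum in (B.5) is at least $\Lambda_n+1-j$. Thus $\rho_k\le\Theta\le j/(\Lambda_n+1-j)$, and the product over $j\le m$ is (22).

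## Appendix C. Number of chemical potentials – lower limit

Given $L\ge0$, we construct two fermion spectra that share a level of zero energy and all $\mu_n$ with $|n-N|\le L$, but differ in the occupation of that level. Put $N=L+1$, $p=2L+2$, and

$$
a(z)=\prod_{i=1}^p\left(z+\frac{2i-1}{2p}\right),\qquad\tilde a(z)=a(z)+t\sum_{n=0}^p(-z)^n,\qquad t=\frac{(4e)^{-p}}{p+2}.
$$

At the points $z=-s/p$, $s=0,\dots,p$, the polynomial $a$ alternates in sign, and

$$
|a(z)|=\frac{(2s-1)!!\,(2p-2s-1)!!}{(2p)^p}\ge\frac{s!\,(p-s)!}{(2p)^p}\ge\frac{p!}{(4p)^p}\ge(4e)^{-p}.
$$

The added term is at most $(p+1)t<(4e)^{-p}$ at these points. Hence $\tilde a$ also has $p$ negative zeros. Up to normalization, $(1+z)a$ and $(1+z)\tilde a$ are therefore generating functions of fermion spectra, each containing a level with $x=1$.

Their difference is $t(1+z^{p+1})$, so their coefficients of orders $1,\dots,p$ coincide. The two spectra thus have the same $\mu_1,\dots,\mu_{2L+1}$. By (7), the occupation numbers of the common level differ by

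$$
\frac t{a_N+a_{N-1}}\ge\frac t{a(1)}\ge\frac{(8e)^{-2L-2}}{2L+4}.
$$

Any estimate based only on $\beta$, $N$, the energy of the level and these chemical potentials errs by at least half this amount for one of the two spectra. A guaranteed accuracy $\varepsilon$ therefore requires $L$ to be at least of order $\ln(1/\varepsilon)$, matching (23).
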